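\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dmon}{\Delta_{\rm mon}}
\newcommand{\dmon}{d_{\rm mon}}

\title[Properly coloured Hamiltonian decompositions]{Properly coloured Hamiltonian decompositions of edge-coloured complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Dmon(K_n^c)$ for the maximum degree of a monochromatic subgraph of an edge-coloured complete graph $K_n^c$. Bollob\'as and Erd\H{o}s conjectured in 1976 that $\Dmon(K_n^c)<\lfloor n/2\rfloor$ forces a properly coloured Hamiltonian cycle, and Lo found such a cycle when $\Dmon(K_n^c)\le(1/2-\eps)n$ and $n$ is large. We prove that under the same hypothesis the whole edge set can be partitioned into properly coloured Hamiltonian cycles, together with a perfect matching if $n$ is even. If $n$ is odd and only $(1/2+\eps)n$ vertices are assumed to satisfy this bound, then such a partition exists if and only if $\Dmon(K_n^c)\le(n-1)/2$. Our results extend to dense regular expanders. A directed version gives a properly coloured form of Kelly's conjecture for large tournaments.
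\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph $G$ is \emph{properly coloured} if its edges at each vertex have distinct colours. The \emph{monochromatic degree} $\dmon(v)$ of a vertex $v$ is the size of a largest set of edges at $v$ which share a colour, and $\Dmon(G)=\max_v\dmon(v)$. We write $K_n^c$ for a complete graph on $n$ vertices with an edge-colouring~$c$.

Daykin~\cite{Day} raised the question of whether a linear bound on $\Dmon(K_n^c)$ guarantees a properly coloured Hamiltonian cycle. Bollob\'as and Erd\H{o}s~\cite{BE} and Chen and Daykin~\cite{CD} showed that it does, and the former predicted the exact bound.

\begin{conj}[Bollob\'as and Erd\H{o}s~\cite{BE}]\label{conj}
Every $K_n^c$ with $\Dmon(K_n^c)<\lfloor n/2\rfloor$ has a properly coloured Hamiltonian cycle.
\end{conj}

After improvements of the constant by Shearer~\cite{Sh} and by Alon and Gutin~\cite{AG}, Lo established the conjecture asymptotically.

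\begin{thm}[Lo~\cite{Lo}]\label{thm:Lo}
Let $\eps>0$ and let $n$ be sufficiently large. If $\Dmon(K_n^c)\le(1/2-\eps)n$, then $K_n^c$ has a properly coloured Hamiltonian cycle.
\end{thm}

Krivelevich, Lee and Sudakov~\cite{KLS} studied the problem in graphs of minimum degree at least $n/2$, and for general systems of forbidden pairs of adjacent edges. In that setting, Behague, Di Braccio, Granet and Lo~\cite{BDGL} recently extended Theorem~\ref{thm:Lo}. In particular, they found a properly coloured Hamiltonian cycle in every large $d$-regular graph $G$ with $d\ge(1/2+\eps)n$ and $\Dmon(G)\le(1/2-\eps)d$.

Each of these results provides one cycle. For small $\eps$, repeated use of the last one gives about $\eps n$ edge-disjoint cycles in the setting of Theorem~\ref{thm:Lo}. On the other hand, Walecki's classical construction gives $\lfloor(n-1)/2\rfloor$ edge-disjoint Hamiltonian cycles in the uncoloured graph $K_n$. Our main result is that not a single one of these cycles need be lost to the colouring.

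\begin{thm}\label{thm:main}
Let $\eps>0$ and let $n$ be sufficiently large. If $\Dmon(K_n^c)\le(1/2-\eps)n$, then $K_n^c$ has $\lfloor(n-1)/2\rfloor$ edge-disjoint properly coloured Hamiltonian cycles.
\end{thm}

To our knowledge, this was not known under any linear bound on $\Dmon(K_n^c)$. The closest results are the approximate decompositions into rainbow Hamiltonian cycles due to Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} and to Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. These assume that $\Dmon(K_n^c)=o(n)$ and also restrict the sizes of the colour classes.

A \emph{Hamiltonian decomposition} is a partition of the edge set into Hamiltonian cycles. It is \emph{properly coloured} if all its cycles are. A $d$-regular graph $G$ can have such a decomposition only if $\Dmon(G)\le d/2$. By a theorem of Kotzig~\cite{Kot}, this is also the condition for a connected $d$-regular graph with $d$ even to have a properly coloured Euler tour. We show that it is the only obstruction in $K_n^c$ once slightly more than half of the vertices satisfy it with room to spare.

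\begin{thm}\label{thm:exact}
Let $\eps>0$ and let $n$ be odd and sufficiently large. Suppose that at least $(1/2+\eps)n$ vertices $v$ of $K_n^c$ satisfy $\dmon(v)\le(1/2-\eps)n$. Then $K_n^c$ has a properly coloured Hamiltonian decomposition if and only if $\Dmon(K_n^c)\le(n-1)/2$.
\end{thm}

Both constants $1/2$ in the hypothesis are best possible, see Section~\ref{sec:examples}. We do not settle the case in which about half of the vertices, or more, have monochromatic degree close to $n/2$. In particular, we leave open whether the hypothesis of Conjecture~\ref{conj} suffices in Theorem~\ref{thm:main}.

The only properties of $K_n$ that we need are regularity and a weak form of expansion. As in~\cite{CFS}, a graph is \emph{$\gamma$-cut-dense} if $e(X,Y)\ge\gamma|X||Y|$ for every partition $X,Y$ of its vertex set. For a digraph $D$, let $B(D)$ be the bipartite graph with two vertices $x^+,x^-$ for every $x\in V(D)$ and an edge $x^+y^-$ for every arc $xy$. For a graph $G$, define $B(G)$ by regarding each edge as two opposite arcs. We call a graph or digraph $G$ a \emph{$\gamma$-expander} if $B(G)$ is $\gamma$-cut-dense. For regular digraphs of linear degree, this is the robust expansion of K\"uhn, Osthus and Treglown~\cite{KOT} with a different parametrisation, see Proposition~\ref{prp:equiv}.

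\begin{thm}\label{thm:graph}
Let $\gamma,\eps>0$ and let $n$ be sufficiently large. Let $G$ be an edge-coloured $d$-regular graph on $n$ vertices, where $d>0$ is even. Suppose that there is a set $W\subseteq V(G)$ such that
\begin{itemize}
\item[\rm(i)] $G[W]$ is a $\gamma$-expander;
\item[\rm(ii)] $\dmon(v)\le(1/2-\eps)d$ for every $v\in W$;
\item[\rm(iii)] every vertex outside $W$ has at least $(1/2+\eps)d$ neighbours in $W$.
\end{itemize}
Then $G$ has a properly coloured Hamiltonian decomposition if and only if $\Dmon(G)\le d/2$.
\end{thm}

In a digraph, all cycles are directed and $\dmon(v)$ counts the arcs entering and leaving $v$ together. A digraph is \emph{$r$-regular} if all its in- and outdegrees equal~$r$. The necessary condition now reads $\Dmon(D)\le r$.

\begin{thm}\label{thm:digraph}
Let $\gamma,\eps>0$ and let $n$ be sufficiently large. Let $D$ be an edge-coloured $r$-regular digraph on $n$ vertices which is a $\gamma$-expander. If $\Dmon(D)\le(1-\eps)r$, then $D$ has a properly coloured Hamiltonian decomposition.
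\end{thm}

When all arcs have distinct colours, this is the theorem by which K\"uhn and Osthus~\cite{KO} proved Kelly's conjecture for large tournaments. Their theorem is an ingredient of our proof.

We record three consequences. The first is a properly coloured version of Kelly's conjecture. The other two replace the single properly coloured cycle of~\cite{BDGL} by an optimal, respectively asymptotically optimal, number of cycles.

\begin{cor}\label{cor:apps}
Let $\eps>0$ and $1/2<\delta<1$, and put $g(\delta)=(\delta+\sqrt{2\delta-1})/4$. The following hold for edge-coloured graphs and tournaments on $n$ vertices whenever $n$ is sufficiently large.
\begin{itemize}
\item[\rm(i)] Every regular tournament $T$ with $\Dmon(T)\le(1/2-\eps)n$ has a properly coloured Hamiltonian decomposition.
\item[\rm(ii)] If $d\ge\delta n$ is even, then every $d$-regular graph $G$ with $\Dmon(G)\le(1/2-\eps)d$ has a properly coloured Hamiltonian decomposition.
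\item[\rm(iii)] Every graph $G$ with minimum degree at least $\delta n$ and $\Dmon(G)\le(g(\delta)-\eps)n$ has at least $(g(\delta)-\eps)n$ edge-disjoint properly coloured Hamiltonian cycles.
\end{itemize}
\end{cor}

The number of cycles in~(iii) is asymptotically best possible even without colours~\cite{CKO}.

The proofs have two main steps. First we orient the graph and split every vertex into a bounded number of copies, so that no colour both enters and leaves the same copy (Lemma~\ref{lma:split}). A cycle which visits exactly one copy of each vertex is then a properly coloured Hamiltonian cycle of the original graph. The difficulty in this step is to preserve expansion.

The second step involves no colours. We show that the new digraph decomposes into cycles of this kind (Lemma~\ref{lma:trans}). We choose a bounded number of random transversals, that is, sets consisting of one copy of each vertex. The arcs which lie inside none of them are very rare, and we cover them by a few cycles. We then share out all remaining arcs so that each transversal receives an exactly regular expander, to which the theorem of K\"uhn and Osthus applies.

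Section~\ref{sec:notation} contains notation and extremal examples, and Section~\ref{sec:exp} collects the facts about expanders that we need. The two steps are carried out in Sections~\ref{sec:split} and~\ref{sec:trans}. We deduce the results stated above in Section~\ref{sec:proof}.

\section{Notation and extremal examples}\label{sec:notation}

Graphs are simple. Digraphs have no loops and at most one arc in each direction between two vertices. We write $\delta^0(D)$ for the minimum of all in- and outdegrees of $D$. For $z\in V(B(D))$, let $d_D(z)$ be the degree of $z$ in $B(D)$. So $d_D(x^+)$ and $d_D(x^-)$ are the outdegree and the indegree of $x$. If they agree for every $x$, then we call $D$ \emph{Eulerian} and denote the common value by $d(x)$.

For a set $T$, put $T^+=\{x^+:x\in T\}$, define $T^-$ likewise and let $T^\pm=T^+\cup T^-$. For a function $f$, let $f(X)=\sum_{z\in X}f(z)$. A function $f$ on $T^\pm$ is \emph{balanced} if $f(T^+)=f(T^-)$.

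A digraph is \emph{$(n,K)$-fibred} if its vertex set is partitioned into $n$ independent sets of size $K$, called \emph{fibres}. A \emph{transversal} is a set containing exactly one vertex of each fibre. A \emph{transversal cycle} is a cycle whose vertex set is a transversal.

We write $[m]=\{1,\dots,m\}$, and $a=b\pm c$ means $|a-b|\le c$. Constants in a hierarchy such as $1/n\ll a\ll b$ are positive and are chosen from right to left, each sufficiently small in terms of those to its right. An event holds \emph{with high probability} if it fails with probability at most $\exp(-n^{\Omega(1)})$. Thus polynomially many such events hold simultaneously with high probability. We use the Chernoff--Hoeffding bounds for sums of independent bounded variables and for hypergeometric variables. We also use the bounded differences inequality, including its version for random permutations. See~\cite{JLR,McD} for these.

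\subsection{Extremal examples}\label{sec:examples}

The following colouring, due to Bollob\'as and Erd\H{o}s~\cite{BE}, shows that $(1/2-\eps)n$ cannot be replaced by $(n-1)/2$ in Theorems~\ref{thm:main} and~\ref{thm:exact}.

\begin{exm}
Let $n\equiv1\pmod4$ and split $K_n$ into a red and a blue $(n-1)/2$-regular graph. Every properly coloured cycle has even length, so none is Hamiltonian.
\end{exm}

The number of vertices in the hypothesis of Theorem~\ref{thm:exact} is also asymptotically optimal. The reason is the familiar overfull obstruction to edge-colouring.

\begin{prp}
Let $n=2r+1\ge5$. There is a $K_n^c$ with $\Dmon(K_n^c)=r$ which has at least $r-1$ vertices of monochromatic degree $1$, but no properly coloured Hamiltonian decomposition.
\end{prp}

\begin{proof}
If $r$ is even, let $F=K_{r+1}$. If $r$ is odd, obtain $F$ from $K_{r+2}$ by deleting the edges of a path on three vertices and a perfect matching of the other vertices. In both cases $|V(F)|$ is odd, $\Delta(F)=r$ and $e(F)>r(|V(F)|-1)/2$. Colour a copy of $F$ in $K_n$ red and give every other edge a colour of its own. A properly coloured cycle has at most $(|V(F)|-1)/2$ red edges, so $r$ such cycles cannot cover~$F$.
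\end{proof}

\section{Expanders}\label{sec:exp}

A digraph $D$ on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every $S\subseteq V(D)$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in~$S$. We rely on the following two theorems.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every $\alpha>0$ there is $\tau>0$ such that the following holds for all $\nu>0$ and all sufficiently large $n$. Every $r$-regular robust $(\nu,\tau)$-outexpander on $n$ vertices with $r\ge\alpha n$ has a Hamiltonian decomposition.
\end{thm}

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\alpha$. Every robust $(\nu,\tau)$-outexpander $D$ on $n$ vertices with $\delta^0(D)\ge\alpha n$ has a Hamiltonian cycle.
\end{thm}

The other results of this section are variants of standard facts. We prove them in the form in which they will be used.

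\begin{prp}\label{prp:basic}
Let $B$ be a $\gamma$-cut-dense graph on $N\ge2$ vertices.
\begin{itemize}
\item[\rm(i)] The minimum degree of $B$ is at least $\gamma N/2$.
\item[\rm(ii)] Deleting the edges of a subgraph of maximum degree at most $\gamma N/4$ leaves a $(\gamma/2)$-cut-dense graph.
\item[\rm(iii)] Let $B'\supseteq B$ have $N'\le N/\alpha$ vertices. If every vertex in $V(B')\setminus V(B)$ has at least $\alpha N'$ neighbours in $V(B)$, then $B'$ is $(\gamma\alpha^2/2)$-cut-dense.
\end{itemize}
\end{prp}

\begin{proof}
A set $X$ with $|X|\le N/2$ sends at least $\gamma|X|N/2$ edges to its complement. This gives~(i), and shows that the deletion in~(ii) removes at most half of any cut.

For~(iii), let $X,Y$ partition $V(B')$, where $x:=|X\cap V(B)|\le N/2$. At least $\gamma\alpha xN'/2$ edges of $B$ join $X$ to $Y$. If $x\ge\alpha N'/2$, then this is at least $\gamma\alpha^2|X||Y|$. Otherwise each vertex of $X\setminus V(B)$ has at least $\alpha N'/2$ neighbours in $Y$, and so $e(X,Y)\ge\gamma\alpha|X|N'/2$.
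\end{proof}

\begin{prp}\label{prp:equiv}
Let $D$ be a digraph on $n$ vertices.
\begin{itemize}
\item[\rm(i)] Suppose that $D$ is a $\gamma$-expander whose in- and outdegrees are all $r\pm\eta n$, where $0\le r\le n$. If $3\nu+2\eta<\gamma\tau^2$, then $D$ is a robust $(\nu,\tau)$-outexpander.
\item[\rm(ii)] Suppose that $D$ is a robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\alpha n$, where $\tau\le\alpha/4$. Then $D$ is a $\min\{\nu^2,\alpha^2/8\}$-expander.
\end{itemize}
\end{prp}

\begin{proof}
Write $V=V(D)$. For~(i), let $\tau n\le|S|\le(1-\tau)n$ and let $R$ be the set of vertices with at least $\nu n$ inneighbours in $S$. At most $\nu n^2$ arcs go from $S$ to $V\setminus R$. If $|R|<|S|+\nu n$, then the number of arcs from $V\setminus S$ to $R$ is at most
\[
(r+\eta n)|R|-(r-\eta n)|S|+\nu n^2\le(2\nu+2\eta)n^2.
\]
So fewer than $\gamma\tau^2n^2$ edges of $B(D)$ leave $S^+\cup R^-$. This is impossible, since this set and its complement both have size at least $\tau n$.

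For~(ii), let $X=S^+\cup R^-$ and $Y$ partition $V^\pm$. By exchanging $X$ and $Y$, we may assume that $|R|\le|S|$. If one part has size at most $\alpha n/2$, then each of its vertices has at least $\alpha n/2$ neighbours in the other, so $e(X,Y)\ge\alpha|X||Y|/4$. Otherwise $|S|,|V\setminus R|\ge\alpha n/4$. If $|S|\le(1-\tau)n$, then robust expansion gives $e(X,Y)\ge\nu^2n^2$. If not, then each vertex of $V\setminus R$ has at least $\alpha n/2$ inneighbours in $S$, so $e(X,Y)\ge\alpha^2n^2/8$. As $|X||Y|\le n^2$, this proves~(ii).
\end{proof}

\begin{cor}\label{cor:ham}
Let $1/n\ll\beta\ll\gamma$ and let $D$ be a digraph on $n$ vertices which is a $\gamma$-expander.
\begin{itemize}
\item[\rm(i)] If $D$ is regular, then it has a Hamiltonian decomposition.
\item[\rm(ii)] If all in- and outdegrees of $D$ are $r\pm\beta n$ for some $0\le r\le n$, then every matching $M$ in $D$ with at most $\beta n$ arcs lies in a Hamiltonian cycle.
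\end{itemize}
\end{cor}

\begin{proof}
Choose $\beta\ll\nu\ll\tau\ll\gamma$. By Propositions~\ref{prp:basic}(i) and~\ref{prp:equiv}(i), in both cases $D$ is a robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\gamma n$. So~(i) follows from Theorem~\ref{thm:KO}.

For~(ii), contract each arc $xy\in M$ to a vertex which inherits the arcs entering $x$ and the arcs leaving $y$, and discard any loops. The resulting digraph consists of $D\setminus V(M)$ and at most $\beta n$ further vertices. It is therefore a robust $(\nu/2,2\tau)$-outexpander, and its in- and outdegrees are at least $\gamma n/2$. Apply Theorem~\ref{thm:KOT} and undo the contractions.
\end{proof}

The next two lemmas show that expansion survives random sampling of edges and of vertices.

\begin{lma}\label{lma:edges}
Let $1/n\ll\gamma,p$ and let $B$ be a $\gamma$-cut-dense graph on $n$ vertices whose edges are partitioned into groups. Select at most one edge from each group, independently for different groups, so that every edge is selected with probability at least $p$. Then with high probability the selected edges form a $(p\gamma/2)$-cut-dense graph on $V(B)$.
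\end{lma}

\begin{proof}
Let $X,Y$ partition $V(B)$, where $1\le|X|=s\le n/2$. The number of selected edges between $X$ and $Y$ is a sum of independent indicator variables with mean at least $p\gamma|X||Y|$. It is below half of its mean with probability at most $e^{-p\gamma sn/16}$. There are at most $n^s$ choices of $X$, so a union bound completes the proof.
\end{proof}

For uniformly random vertex sets, the following inheritance property is known; see DeBiasio~\cite{DeB} for a recent treatment. We need to allow dependence within fibres.

\begin{lma}\label{lma:vertices}
Let $1/n\ll c\ll\gamma,p,1/K$ and let $D$ be an $(n,K)$-fibred $\gamma$-expander. Let $T\subseteq V(D)$ be a random set whose intersections with the fibres are independent, and which contains each vertex with probability at least $p$. Then with high probability $D[T]$ is a $c$-expander.
\end{lma}

\begin{proof}
Let $B=B(D)$, $N=2Kn$, $\theta=\gamma^2/4$ and $L=\lceil4/(\theta\gamma)\rceil+2$. Fix $x\in V(B)$. Let $S_1$ be the neighbourhood of $x$, so $|S_1|\ge\gamma N/2$. Obtain $S_{i+1}$ from $S_i$ by adding all vertices with at least $\theta N$ neighbours in $S_i$. Put $Y=V(B)\setminus S_i$. If $|Y|\le\gamma N/4$, then $S_{i+1}=V(B)$ by Proposition~\ref{prp:basic}(i). Otherwise the inequality $e(S_i,Y)\ge2\theta N|Y|$ shows that at least $\theta|Y|\ge\theta\gamma N/4$ vertices are added. Hence $S_L=V(B)$.

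For each $y\in S_i$ with $i\le L$, there is an $\ell\in[i]$ such that at least $(\theta N/L)^{\ell-1}$ walks of length $\ell$ join $x$ to $y$. This follows by induction on $i$, because among $\theta N$ neighbours of $y$ at least $\theta N/L$ have the same value of $\ell$. Fix such a length $\ell=\ell(x,y)$ for every pair $x,y$.

Let $Z_{xy}$ count the walks of length $\ell$ from $x$ to $y$ whose inner vertices lie in $T^\pm$. All but $O(N^{\ell-2})$ walks of length $\ell$ from $x$ to $y$ have their inner vertices in distinct fibres. So $\mathbb EZ_{xy}\ge2c'N^{\ell-1}$, where $c'=(p\theta/L)^L/4$. If $\ell=1$, then $Z_{xy}=1$. If $\ell\ge2$, then changing $T$ in one fibre changes $Z_{xy}$ by $O(N^{\ell-2})$. By the bounded differences inequality, with high probability $Z_{xy}\ge c'N^{\ell-1}$ for all $x,y$.

Now give each walk of length $\ell\le L$ the weight $N^{1-\ell}$. For any partition $X,Y$ of $T^\pm$, the walks from $X$ to $Y$ in $B(D[T])$ have total weight at least $c'|X||Y|$. The walks through a given edge have total weight at most $\sum_{\ell\le L}2\ell\le2L^2$. Therefore $e(X,Y)\ge c'|X||Y|/(2L^2)\ge c|X||Y|$.
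\end{proof}

Finally, the edges of an expander can be divided in two with any prescribed degrees that are close to one half.

\begin{lma}\label{lma:flow}
Let $D$ be a digraph on a set $V$ of $n$ vertices which is a $\gamma$-expander. Let $f$ be a balanced integer-valued function on $V^\pm$ with $f(z)=d_D(z)/2\pm\gamma n/2$ for all $z$. Then $D$ has a spanning subdigraph $F$ with $d_F=f$.
\end{lma}

\begin{proof}
Note that $f\ge0$ by Proposition~\ref{prp:basic}(i). By the max-flow min-cut theorem, it suffices to show that $f(X)-f(Y)\le e(X,V^-\setminus Y)$ for all $X\subseteq V^+$ and $Y\subseteq V^-$, where edges are counted in $B(D)$. Put $\theta=f-d_D/2$, $Z=X\cup Y$ and $Z'=V^\pm\setminus Z$. Since
\[
d_D(X)-d_D(Y)=e(X,V^-\setminus Y)-e(V^+\setminus X,Y),
\]
the required inequality is equivalent to $\theta(X)-\theta(Y)\le e(Z,Z')/2$. As $\theta$ is balanced, the left-hand side also equals $\theta(V^-\setminus Y)-\theta(V^+\setminus X)$. So it is at most
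\[
\min\{|Z|,|Z'|\}\,\gamma n/2\le\gamma|Z||Z'|/2\le e(Z,Z')/2.\qedhere
\]
\end{proof}

\section{Splitting vertices}\label{sec:split}

A \emph{splitting} of a digraph $D$ is obtained by replacing each vertex by a set of \emph{copies}, and each arc $uv$ by one arc of the same colour from a copy of $u$ to a copy of~$v$. A vertex $v$ of an edge-coloured Eulerian digraph is \emph{$\eps$-good} if every colour which both enters and leaves $v$ appears on at most $(1-\eps)d(v)$ of the $2d(v)$ arcs at $v$. There is no restriction on the other colours. This section is devoted to the following lemma, which removes the colours from our problem.

\begin{lma}[Splitting lemma]\label{lma:split}
Let $0<\eps\le1/5$, let $K\ge36/\eps$ be even and let $1/n\ll\gamma'\ll\gamma,1/K$. Let $D$ be an edge-coloured Eulerian $\gamma$-expander on $n$ vertices, all of which are $\eps$-good. For each vertex $v$, let $K_v\in\{K,2K\}$. Then $D$ has a splitting $D^*$ in which each $v$ has $K_v$ copies and
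\begin{itemize}
\item[\rm(i)] $D^*$ is Eulerian, and $d(x)=d(v)/K_v\pm1$ for every copy $x$ of $v$;
\item[\rm(ii)] no colour both enters and leaves a vertex of $D^*$;
\item[\rm(iii)] $D^*$ is a $\gamma'$-expander.
\end{itemize}
\end{lma}

It is tempting to give each copy a single entering colour and a single leaving colour. However, $B(D^*)$ would then fall apart into monochromatic pieces, so the copies have to mix the colours. The next lemma determines suitable proportions at one vertex. In it, $a_i$ and $b_i$ stand for the proportions of colour $i$ among the entering and the leaving arcs, and $p$ indexes the copies.

\begin{lma}\label{lma:local}
Let $0<\eps\le1/5$ and let $K\ge36/\eps$ be even. For $i\in[4]$, let $a_i,b_i\ge0$ satisfy $a_i+b_i\le1-\eps$, and suppose that $\sum_ia_i=\sum_ib_i=1$. Then there are $a_{ip},b_{ip}\ge0$ for $i\in[4]$ and $p\in[K]$ such that
\begin{itemize}
\item[\rm(a)] $\sum_pa_{ip}=a_i$, $\sum_pb_{ip}=b_i$ and $\sum_ia_{ip}=\sum_ib_{ip}=1/K$;
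\item[\rm(b)] $a_{ip}b_{ip}=0$ for all $i$ and $p$;
\item[\rm(c)] whenever $\emptyset\ne P\subsetneq[K]$, there are $p\in P$, $p'\notin P$ and $i,j\in[4]$ with $a_{ip},a_{ip'},b_{jp},b_{jp'}\ge1/(8K)$.
\end{itemize}
\end{lma}

\begin{proof}
We first find distinct $i,i'\in[4]$ with
\begin{equation}\label{eqn:two}
b_i,b_{i'}\ge\eps/3\quad\text{and}\quad a_i+a_{i'}\le1-\eps.
\end{equation}
Say $b_1\ge b_2\ge b_3\ge b_4$. Then $b_2\ge\eps/3$, as $b_1\le1-\eps$. If $b_3\ge\eps/3$, take the two indices in $[3]$ with the smallest values of $a_i$. If $b_3<\eps/3$, take $1$ and $2$. This works because $a_3+a_4+b_3+b_4\ge2\eps$, and so $a_3+a_4\ge\eps$.

Put $k=K/2$. Divide a unit interval into subintervals of lengths $a_1,\dots,a_4$, coloured $1,\dots,4$, with colour $i$ first and colour $i'$ last. Cut the unit interval into $k$ equal \emph{in-cells}. A cell \emph{contains} a colour if that colour occupies a part of positive length. By~\eqref{eqn:two}, no in-cell contains both $i$ and $i'$. Construct $k$ \emph{out-cells} in the same way, exchanging the roles of the $a_i$ and the $b_i$. A cell is \emph{pure} if it contains only one colour. At most three cells of each kind are not pure.

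Let $\Gamma$ be the bipartite graph in which an in-cell and an out-cell are adjacent if they have no colour in common. We claim that $\Gamma$ is Hamiltonian. By the bipartite closure lemma of Bondy and Chv\'atal~\cite{BC}, joining an in-cell and an out-cell whose degrees sum to at least $k+1$ does not affect Hamiltonicity. A pure in-cell and a pure out-cell which are not adjacent have the same colour $j$. So their degrees sum to at least
\[
2k-(b_jk+2)-(a_jk+2)\ge k+\eps k-4\ge k+1.
\]
After joining all such pairs, every pure cell has degree at least $k-3$. By~\eqref{eqn:two}, every cell misses a colour which fills at least $\eps k/3-2\ge4$ cells of the other kind, so every cell has degree at least $4$. We may therefore add all missing edges at pure cells. Now all degrees are at least $k-3$, and we may add the remaining edges. We have reached $K_{k,k}$, so the claim follows.

Let $Q_1Q_2\dots Q_K$ be a Hamiltonian cycle of $\Gamma$, with indices modulo $K$. Give to $p\in[K]$ one half of $Q_p$ and one quarter of each of $Q_{p-1}$ and $Q_{p+1}$. Here every colour within a cell is divided in these proportions. Let $a_{ip}$ and $b_{ip}$ be the amounts of colour $i$ which $p$ receives from in-cells and from out-cells respectively. Then~(a) holds, and~(b) holds by the definition of $\Gamma$.

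For~(c), choose $p\in P$ with $p':=p+1\notin P$. One of $Q_p,Q_{p'}$ is an in-cell and the other is an out-cell. Both $p$ and $p'$ receive at least a quarter of each of them. Every cell contains at least $1/(4k)$ of some colour, and $1/(16k)=1/(8K)$.
\end{proof}

We now distribute the arcs at random in these proportions.

\begin{proof}[Proof of Lemma~\ref{lma:split}]
Fix a vertex $v$. By Proposition~\ref{prp:basic}(i), $d(v)\ge\gamma n$. Partition the arcs at $v$ into classes as follows. Each colour which both enters and leaves $v$ forms one class, and every other arc is a class by itself. While there are at least five classes, merge the two smallest; their union has size at most $4d(v)/5$. We end with four classes, possibly empty, each of size at most $(1-\eps)d(v)$.

Let class $i$ consist of $a_id(v)$ entering and $b_id(v)$ leaving arcs, and apply Lemma~\ref{lma:local} with $K_v$ in place of $K$. The numbers $a_{ip}d(v)$ and $b_{ip}d(v)$ form a flow from four sources, through $K_v$ intermediate nodes, to four sinks. The supplies and demands are integers. By the integrality theorem for flows, we can round each of these numbers up or down so that supplies and demands are unchanged and each intermediate node carries $d(v)/K_v\pm1$ units.

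For each class, distribute its entering arcs among the copies of $v$ uniformly at random subject to the rounded quotas, and do the same for its leaving arcs. Make all these choices independently, at all vertices. The resulting splitting $D^*$ satisfies~(i), and it satisfies~(ii) by~(b).

It remains to prove~(iii). Put $K'=2K$ and $\lambda=\gamma^2/(16K'^2)$. The graph $B(D^*)$ has at most $2K'n$ vertices and minimum degree at least $\gamma n/(2K')$. Let $X,Y$ partition its vertex set. If $|X|\le\gamma n/(4K')$, then
\[
e(X,Y)\ge|X|\gamma n/(4K')\ge\gamma'|X||Y|.
\]
So assume that $|X|,|Y|>\gamma n/(4K')$. Call a vertex of $B(D)$ \emph{divided} if it has copies in both $X$ and $Y$.

Suppose first that fewer than $\lambda n$ vertices are divided. Let $X_0$ and $Y_0$ consist of the vertices of $B(D)$ all of whose copies lie in $X$ and in $Y$ respectively. Both sets have size at least $\gamma n/(8K'^2)$, so at least $2\lambda n^2$ edges of $B(D)$ leave $X_0$. At most $\lambda n^2$ of them end at divided vertices. Hence $e(X,Y)\ge\lambda n^2$.

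Now suppose that at least $\lambda n$ vertices are divided, and let $z\in\{v^+,v^-\}$ be one of them. By~(c), there are a copy of $z$ in $X$, a copy of $z$ in $Y$ and a class such that both copies receive at least $d(v)/(10K')$ arcs of this class. Each arc of this class at $z$ goes to each of the two copies with probability at least $1/(10K')$. Its other end is placed independently, so it joins $X$ to $Y$ with probability at least $1/(10K')$.

In both cases, $\mathbb E\,e(X,Y)\ge\lambda\gamma n^2/(200K'^2)$. The splitting is determined by independent random permutations of at most $2n^2$ objects in total, and a transposition changes $e(X,Y)$ by at most $2$. So $e(X,Y)$ is below half of its mean with probability $e^{-\Omega(n^2)}$. There are at most $2^{2K'n}$ partitions, and hence~(iii) holds with positive probability.
\end{proof}

\section{Transversal cycles}\label{sec:trans}

Our goal here is the following extension of Theorem~\ref{thm:KO} to fibred digraphs.

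\begin{lma}[Transversal decomposition lemma]\label{lma:trans}
Let $K\ge2$ and $1/n\ll\eta\ll\gamma,1/K$, and let $r\le n$. Let $D$ be an $(n,K)$-fibred Eulerian $\gamma$-expander. Suppose that $d(x)=r/K\pm\eta n$ for every vertex $x$, and that $\sum_{x\in F}d(x)=r$ for every fibre $F$. Then the arcs of $D$ can be partitioned into transversal cycles.
\end{lma}

We begin with a sketch. Choose $m$ random transversals $T_1,\dots,T_m$, and give each arc to a random one of those which contain both its ends. Each transversal receives an almost regular digraph. To make the degrees exactly equal, we move arcs inside $T_j\cap T_l$ between $T_j$ and $T_l$. In this way we can correct errors which are smaller than $n$ by a factor polynomial in $m$. Some arcs lie inside no $T_j$ and have to be covered separately, which creates errors. However, the proportion of these arcs is exponentially small in $m$, so the errors can be corrected if $m$ is a large constant.

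Moving arcs changes the degrees by a balanced function. The next lemma expresses the required correction as a sum of such changes.

\begin{lma}\label{lma:correct}
Let $0<c\le1\le M$. Let $T_1,\dots,T_m$ be sets of size $n$ with $|T_j\cap T_l\cap T_s|\ge cn$ for all $j,l,s\in[m]$. For $j\in[m]$, let $g_j$ be a balanced integer-valued function supported on $T_j^\pm$ with $|g_j|\le M$. Suppose that $\sum_jg_j=0$. Then there are balanced integer-valued functions $h_{jl}$, supported on $(T_j\cap T_l)^\pm$, such that for all $j,l\in[m]$
\[
h_{jl}=-h_{lj},\qquad\sum_{s\in[m]}h_{js}=g_j\qquad\text{and}\qquad|h_{jl}|\le4mM/c.
\]
\end{lma}

\begin{proof}
For each $z\in\bigcup_jT_j^\pm$, let $j_0$ be the least index with $z\in T_{j_0}^\pm$. Put $h_{jj_0}(z)=g_j(z)$ and $h_{j_0j}(z)=-g_j(z)$ for $j\ne j_0$, and let all other values at $z$ be zero. These functions are bounded by $M$ and have all the required properties, except that they may not be balanced. Let $w_{jl}=h_{jl}(T_j^+)-h_{jl}(T_j^-)$, so $|w_{jl}|\le2Mn$.

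For each pair $j<l<m$, choose an integer-valued function $u$ supported on $(T_j\cap T_l\cap T_m)^+$ whose values sum to $w_{jl}$ and satisfy $|u|\le2M/c+1$. Subtract $u$ from $h_{jl},h_{lm},h_{mj}$ and add it to $h_{lj},h_{ml},h_{jm}$. This makes $h_{jl}$ balanced and changes none of the sums $\sum_sh_{is}$.

At the end, $h_{jl}$ is balanced for all $j,l<m$. Since $\sum_sh_{js}=g_j$ is balanced, so is $h_{jm}$. Each function was altered at most $m$ times, which gives the stated bound.
\end{proof}

The second step of the proof below covers a sparse digraph by splitting it into small matchings and extending each of them to a cycle. This device is standard in the study of Hamiltonian decompositions, see e.g.~\cite{KO}.

\begin{proof}[Proof of Lemma~\ref{lma:trans}]
Choose a constant $c$ and an integer $q$ with $\eta\ll1/q\ll c\ll\gamma,1/K$. Put
\[
m=Kq,\qquad\beta=q^{-4}\qquad\text{and}\qquad\rho=\left\lfloor\frac{r/K-\beta n}{q}\right\rfloor.
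\]
By Proposition~\ref{prp:basic}(i), $r/K\ge\gamma n$, and so $\rho>0$. We will partition the arcs of $D$ into $r-m\rho$ transversal cycles and $m$ digraphs, each of which is a $\rho$-regular expander on a transversal.

\medskip\noindent\emph{Step 1: choosing the transversals.}
Independently for each fibre $F$, choose a uniformly random partition of $[m]$ into sets $J(x)$, $x\in F$, of size $q$. Then $T_j=\{x:j\in J(x)\}$ is a transversal for every $j\in[m]$. Let $L$ consist of the arcs $xy$ with $J(x)\cap J(y)=\emptyset$. A given arc lies in $L$ with probability
\[
p_0=\binom{m-q}{q}\Big/\binom mq\le(1-1/K)^q\le\beta^3.
\]
For every other arc $xy$, choose $j,l\in J(x)\cap J(y)$ uniformly and independently, and place $xy$ in a digraph $R_{jl}=R_{lj}$ with vertex set $T_j\cap T_l$. We allow $j=l$. For $z\in T_j^\pm$, let
\[
b_j(z)=d_{R_{jj}}(z)+\frac12\sum_{l\ne j}d_{R_{jl}}(z),
\]
where degrees are taken to be zero outside the vertex set. We claim that with high probability the following hold for all $j,l,s\in[m]$:
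\begin{itemize}
\item[(A1)] $|T_j\cap T_l\cap T_s|\ge cn$;
\item[(A2)] $R_{jl}$ is a $(c/q^2)$-expander;
\item[(A3)] all in- and outdegrees of $L$ are at most $2\beta^3n$;
\item[(A4)] $b_j(z)=r/m\pm\beta n$ for all $z\in T_j^\pm$.
\end{itemize}
Every vertex lies in $T_j\cap T_l\cap T_s$ with probability at least $1/(2K^3)$. So the Chernoff bound gives~(A1), and Lemma~\ref{lma:vertices} shows that $D[T_j\cap T_l]$ is a $2c$-expander. Given the transversals, the arcs of $D[T_j\cap T_l]$ enter $R_{jl}$ independently, each with probability at least $1/q^2$. Thus~(A2) follows from Lemma~\ref{lma:edges}.

For~(A3) and~(A4), let $z\in\{x^+,x^-\}$ and condition on $J(x)$. The other fibres make independent and bounded contributions to $d_L(z)$ and to $b_j(z)$. The mean of $d_L(z)$ is $p_0d(x)$. By symmetry between the elements of $J(x)$, the mean of $b_j(z)$ is $(1-p_0)d(x)/q$ for each $j\in J(x)$. So the Chernoff--Hoeffding bound proves the claim. Fix an outcome satisfying (A1)--(A4).

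\medskip\noindent\emph{Step 2: covering $L$.}
Let $t(x)=d(x)-q\rho$ and $t=r-m\rho$. Then
\[
t(x)=\beta n\pm2\eta n\qquad\text{and}\qquad K\beta n\le t\le K\beta n+m,
\]
and the numbers $t(x)$ sum to $t$ over each fibre. Independently for each fibre $F$, choose a uniformly random partition of $[t]$ into sets $I(x)$, $x\in F$, with $|I(x)|=t(x)$. For $i\in[t]$, the transversal $U_i=\{x:i\in I(x)\}$ contains each vertex with probability $(1\pm3\eta/\beta)/K$. By Lemma~\ref{lma:vertices} and the Chernoff bounds, we may fix an outcome in which
\begin{itemize}
\item[(B1)] each $D[U_i]$ is a $2c$-expander with all in- and outdegrees $r/K^2\pm\beta n$;
\item[(B2)] $|I(x)\cap I(y)|\ge\beta n/(2K)$ for every arc $xy$.
\end{itemize}

We greedily partition $L$ into matchings $M_1,\dots,M_t$, each with at most $\beta n$ arcs, so that $M_i\subseteq D[U_i]$. Consider an arc $xy$ of $L$. By~(A3), at most $8\beta^3n$ matchings already meet $x$ or $y$, and at most $2K\beta^3n^2/\lfloor\beta n\rfloor\le3K\beta^2n$ matchings are full. So by~(B2) some index in $I(x)\cap I(y)$ is available for $xy$.

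Next we construct arc-disjoint cycles $C_1,\dots,C_t$ with $V(C_i)=U_i$ and $M_i\subseteq C_i$. Given $C_1,\dots,C_{i-1}$, delete from $D[U_i]$ their arcs and all arcs of $L$ outside $M_i$. Each in- or outdegree decreases by at most $t+2\beta^3n\le2K\beta n$. By~(B1) and Proposition~\ref{prp:basic}(ii), we are left with a $c$-expander whose in- and outdegrees are $r/K^2\pm3K\beta n$. It contains $M_i$, since the earlier cycles use no arcs of $L$ outside their own matchings. Corollary~\ref{cor:ham}(ii) now provides $C_i$.

Let $R'_{jl}$ be obtained from $R_{jl}$ by deleting the arcs of $C_1,\dots,C_t$. These cycles cover $L$, and each vertex $x$ lies on exactly $t(x)\le2\beta n$ of them. Hence the digraphs $R'_{jl}$ with $j\le l$ partition the remaining arcs, and
\begin{equation}\label{eqn:sum}
\sum_{j\le l}d_{R'_{jl}}(z)=q\rho\qquad\text{for all }z\in V(D)^\pm.
\end{equation}
By (A1), (A2) and Proposition~\ref{prp:basic}(ii), each $R'_{jl}$ is a $c/(2q^2)$-expander.

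\medskip\noindent\emph{Step 3: making the degrees exact.}
For $j<l$, round the values of $d_{R'_{jl}}/2$ up or down to obtain an integer-valued function $f_{jl}$ which sums to $\lfloor e(R'_{jl})/2\rfloor$ on each side of $B(R'_{jl})$. Put $f_{lj}=d_{R'_{jl}}-f_{jl}$ and $f_{jj}=d_{R'_{jj}}$. All these functions are balanced. Define
\[
g_j(z)=\rho-\sum_{l\in[m]}f_{jl}(z)\qquad\text{for }z\in T_j^\pm,
\]
and let $g_j$ vanish elsewhere. Then $g_j$ is balanced. Every vertex lies in exactly $q$ of the sets $T_j$, so~\eqref{eqn:sum} gives $\sum_jg_j=0$. Moreover, $\sum_lf_{jl}(z)=b_j(z)\pm(2\beta n+q)$ and $\rho=r/m\pm\beta n$. So $|g_j|\le5\beta n$ by~(A4).

By~(A1), Lemma~\ref{lma:correct} applies and gives functions $h_{jl}$ with
\[
|h_{jl}|+1\le\frac{20Kn}{cq^3}+1\le\frac{c^2n}{4q^2}.
\]
For $j<l$, the digraph $R'_{jl}$ is a $c/(2q^2)$-expander on at least $cn$ vertices. So by Lemma~\ref{lma:flow} it has a spanning subdigraph $F_{jl}$ with degree function $f_{jl}+h_{jl}$. Let $F_{lj}$ consist of the other arcs of $R'_{jl}$; its degree function is $f_{lj}+h_{lj}$. Let $D_j$ be the digraph on $T_j$ formed by $R'_{jj}$ and all $F_{jl}$ with $l\ne j$. For $z\in T_j^\pm$,
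\[
d_{D_j}(z)=\sum_{l\in[m]}f_{jl}(z)+g_j(z)=\rho.
\]
Thus $D_j$ is regular. It is a $c/(2q^2)$-expander, because $R'_{jj}$ is a spanning subdigraph of it. By Corollary~\ref{cor:ham}(i), $D_j$ has a Hamiltonian decomposition. The cycles of these $m$ decompositions, together with $C_1,\dots,C_t$, are transversal cycles which partition the arcs of $D$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
We may assume that $\eps\le1/5$. Fix an even $K\ge36/\eps$. Every vertex of $D$ is $\eps$-good, so Lemma~\ref{lma:split} gives a splitting $D^*$ with $K$ copies of each vertex. Let the copies of each vertex form a fibre. By Lemma~\ref{lma:trans}, $D^*$ decomposes into transversal cycles. These correspond to Hamiltonian cycles of $D$, which are properly coloured by Lemma~\ref{lma:split}(ii).
\end{proof}

For graphs we also need a suitable orientation, as in~\cite{KO2}. Vertices outside $W$ need extra care, since they may have a colour which every cycle must use. We divide the edges at such a vertex into two halves and make every cycle use one edge from each half.

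\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Only sufficiency needs proof. Write $d=2r$ and suppose that $\Dmon(G)\le r$. We may assume that $\eps\le1/5$. Choose $1/n\ll\xi\ll\gamma_1\ll\gamma,\eps$. Counting the edges between $W$ and its complement gives $|W|\ge n/3$. Hence $d\ge\gamma n/3$ by~(i) and Proposition~\ref{prp:basic}(i).

For $v\notin W$, list the edges at $v$ colour by colour, with the most frequent colour first and the second most frequent colour last. Replace $v$ by a vertex $v'$ incident with the first $r$ edges and a vertex $v''$ incident with the last $r$ edges. At most one colour appears at both $v'$ and $v''$. As $\dmon(v)\le r$, it is not one of the two most frequent colours, so it appears on at most $2r/3$ edges at $v$. Let $H$ be the graph obtained by doing this for all $v\notin W$. By~(iii), each $v'$ and each $v''$ has at least $\eps d$ neighbours in $W$. Applying~(i) to sets of the form $X^\pm$ shows that $G[W]$ is $\gamma$-cut-dense. So $H$ is $\gamma_1$-cut-dense by Proposition~\ref{prp:basic}(iii).

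Independently for each edge of $H$, place it in a spanning subgraph $R$ with probability $\xi$, and otherwise orient it uniformly at random. By Lemma~\ref{lma:edges} and the Chernoff bound, we may fix an outcome in which
\begin{itemize}
\item[(a)] $R$ is $(\xi\gamma_1/2)$-cut-dense and $\Delta(R)\le2\xi n$;
\item[(b)] the oriented edges inside $W$ form a $(\gamma/6)$-expander on $W$;
\item[(c)] at each vertex the numbers of entering and leaving arcs differ by at most $n^{2/3}$, both in total and within each colour;
\item[(d)] each $v'$ and each $v''$ has at least $\eps d/3$ inneighbours and at least $\eps d/3$ outneighbours in $W$.
\end{itemize}
For~(b), the two edges of $B(G[W])$ which arise from one edge of $G[W]$ form a group in Lemma~\ref{lma:edges}.

We wish to orient $R$ so that the total outdegree is $r$ at each vertex of $W$, is $\lceil r/2\rceil$ at each $v'$ and is $\lfloor r/2\rfloor$ at each $v''$. Let $f(x)$ be the outdegree which this requires of $x$ in $R$. Then $f(V(H))=e(R)$. So the function $\theta=f-d_R/2$ sums to zero, and $|\theta|\le n^{2/3}$ by~(c). For every partition $X,Y$ of $V(H)$, (a) gives
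\[
f(X)-e(R[X])=\tfrac12e_R(X,Y)+\theta(X)\ge\tfrac14\xi\gamma_1|X||Y|-n^{2/3}\min\{|X|,|Y|\}\ge0.
\]
By a theorem of Hakimi~\cite{Hak}, these inequalities and the equation $f(V(H))=e(R)$ imply that $R$ has an orientation with outdegree function $f$.

Now all of $H$ is oriented. For each $v\notin W$, replace $v'$ and $v''$ by two new vertices $v_1$ and $v_2$. Give $v_1$ the arcs entering $v'$ and those leaving $v''$, and give $v_2$ the arcs entering $v''$ and those leaving $v'$. The resulting digraph $D$ is Eulerian, with $d(v_1)=\lfloor r/2\rfloor$ and $d(v_2)=\lceil r/2\rceil$. It is a $\gamma_1$-expander by (b), (d) and Proposition~\ref{prp:basic}(iii).

The vertices of $W$ are $\eps$-good in $D$ by~(ii). A colour which both enters and leaves $v_i$ appears at both $v'$ and $v''$. By~(a) and~(c), the number of its arcs at $v_i$ is at most
\[
r/3+n^{2/3}+4\xi n\le\tfrac45\lfloor r/2\rfloor.
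\]
So $v_i$ is $\eps$-good as well.

Fix an even $K\ge36/\eps$. Apply Lemma~\ref{lma:split} to $D$, taking $2K$ copies of each vertex of $W$ and $K$ copies of each $v_i$. Every vertex of $G$ now corresponds to $2K$ vertices of $D^*$, which we take as a fibre. Their degrees are $r/(2K)\pm2$ and sum to $r$. By Lemma~\ref{lma:trans}, $D^*$ decomposes into transversal cycles. By Lemma~\ref{lma:split}(ii), these give a properly coloured Hamiltonian decomposition of~$G$.
\end{proof}

It remains to check expansion in the special cases. Let $1/n\ll\nu\ll\tau\ll\alpha$. Every digraph on $n$ vertices with $\delta^0\ge(1/2+\alpha)n$ is a robust $(\nu,\tau)$-outexpander, and so is every oriented graph with $\delta^0\ge(3/8+\alpha)n$, see~\cite[Lemmas~13.1 and~13.2]{KO}. By Proposition~\ref{prp:equiv}(ii), large regular tournaments and large graphs of minimum degree at least $(1/2+\alpha)n$ are therefore $\gamma$-expanders for some $\gamma=\gamma(\alpha)>0$.

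\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
We apply Theorem~\ref{thm:graph} with $\eps/2$ in place of $\eps$. For Theorem~\ref{thm:exact}, take $G=K_n^c$ and $W=\{v:\dmon(v)\le(1/2-\eps)n\}$. This also proves Theorem~\ref{thm:main} for odd $n$. For even $n$, let $G$ be $K_n^c$ with an arbitrary perfect matching removed, and take $W=V(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Part~(i) follows from Theorem~\ref{thm:digraph}, and part~(ii) from Theorem~\ref{thm:graph} with $W=V(G)$.

For~(iii), choose $1/n\ll\xi\ll\gamma\ll\eps,\delta-1/2$, so that $G$ is a $\gamma$-expander. Keep each edge of $G$ independently with probability $\xi^2$. By Lemma~\ref{lma:edges}, applied to a random orientation of the kept edges, we obtain a spanning $(\xi^2\gamma/4)$-expander $Q$ with $\Delta(Q)\le2\xi^2n$. Greedily partition $Q$ into $\lfloor2\xi n\rfloor$ matchings of size at most $\xi n$.

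By a theorem of P\'osa~\cite{Posa}, in a graph on $n$ vertices with minimum degree at least $(n+k)/2$, every matching of size $k$ lies in a Hamiltonian cycle. So we can extend our matchings one at a time to Hamiltonian cycles of $G$, each avoiding the earlier cycles and the rest of $Q$. Let $G_1$ be the union of these cycles. The graph $G-G_1$ has minimum degree at least $(\delta-4\xi)n$. By a theorem of Christofides, K\"uhn and Osthus~\cite{CKO}, it therefore has a $2s$-regular spanning subgraph $G_2$ with
\[
s\ge g(\delta-4\xi)n-1\ge(g(\delta)-\eps/2)n.
\]
The graph $G_1\cup G_2$ is $2r$-regular for some $r\ge s$, and it is a $(\xi^2\gamma/4)$-expander because it contains $Q$. Moreover, $\Dmon(G_1\cup G_2)\le r-\eps n/2\le(1-\eps)r$. By Theorem~\ref{thm:graph}, it decomposes into $r$ properly coloured Hamiltonian cycles.
\end{proof}

\end{document}
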